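\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\done}{\hfill$\square$}
\newcommand{\head}[1]{\vspace{0.5cm}\par\textbf{#1}\par\vspace{0.4cm}}
\newcommand{\st}[1]{\vspace{0.25cm}\par\textsc{#1}}

\begin{document}

\begin{flushleft}
11M06, 11M41, 43A46
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{On the large values of $L$-functions on arbitrary segments of vertical lines}
\end{center}

\vspace{0.4cm}

{\small
\textbf{Abstract.} For $0.5<\sigma<1$, Montgomery proved that $\ln|\zeta(\sigma+it)|$ reaches the order $(\ln H)^{1-\sigma}(\ln\ln H)^{-\sigma}$ on $[1,H]$, and conjectured that this order is exact. On a segment of length $H$ given in advance, or for $L$-functions with coefficients of arbitrary sign, the known order is only $(\ln H)^{1-\sigma}/\ln\ln H$. We prove an inequality that links the two problems. It is unconditional on dyadic segments and holds on the Riemann hypothesis down to $H=\ln\ln\ln T$. It shows that the two classical bounds cannot both be exact, and that Montgomery's upper bound for $\zeta(s)$ alone implies the matching lower bound for general $L$-functions on every segment. We also show that the bound on every segment is equivalent to an elementary statement about products of small primes.

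\vspace{0.2cm}

Bibliography: 22 titles.
}

\head{Introduction}

A.A.~Karatsuba \cite{Ka} asked whether $|\zeta(0.5+it)|$ reaches the value $1$ on every segment $|t-T|\le H$ with $H=\ln\ln\ln T$. M.A.~Korolev \cite{Ko1} showed on the Riemann hypothesis (RH) that it exceeds any given constant there. His proof uses Kronecker's theorem to prescribe the phases $p^{it}$ of finitely many primes on an arbitrary segment. He pointed out that this step is ineffective, and asked what happens for functions without a pole, such as $L(s,\chi_4)$. Bounds that grow with $H$ were later obtained in \cite{Ko2}.

Behind these questions lies a more general one. How much is lost when the segment is given in advance, or when the coefficients are not positive? For fixed $\sigma$, $0.5<\sigma<1$, put
\[
M_\sigma(H)=\max_{1\le t\le H}\ln|\zeta(\sigma+it)|,\qquad
V_\sigma(H)=\frac{(\ln H)^{1-\sigma}}{(\ln\ln H)^{\sigma}}.
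\]
Improving a theorem of N.~Levinson \cite{Le}, H.L.~Montgomery \cite{Mo} proved that $M_\sigma(H)\gg V_\sigma(H)$ for all large $H$. He conjectured (see also \cite{La}) that
\begin{equation}\label{conj}
M_\sigma(H)\ll V_\sigma(H).
\end{equation}
His proof and the later ones \cite{Ai}, \cite{BS2} need coefficients of one sign, and they do not place the large value in a given segment, not even in $[H,2H]$. For a given segment of length $H$ (\cite{BR}, \cite{Ra}), and for general $L$-functions (\cite{PS}, \cite{AP}), the best published order known to us is still Levinson's,
\begin{equation}\label{lev}
\frac{(\ln H)^{1-\sigma}}{\ln\ln H}.
\end{equation}
The gap has a simple source. Within time $H$, Dirichlet's approximation theorem controls about $\ln H$ primes. The effective forms of Kronecker's theorem rest on the inequality
\begin{equation}\label{liou}
|\ln(a/b)|\ge 1/\max(a,b)\qquad(a\ne b\ \text{positive integers})
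\end{equation}
and control only about $\ln H/\ln\ln H$ primes.

We show that Kronecker's theorem can be weaker than Dirichlet's only if Dirichlet's theorem is itself far from the truth. As a consequence, for every Dirichlet character $\chi$ and every large $X$ we have, with no hypothesis,
\begin{equation}\label{main}
\Bigl(\max_{1\le t\le X}\ln|\zeta(\sigma+it)|\Bigr)^{\sigma}
\Bigl(\max_{X\le t\le 2X}\ln|L(\sigma+it,\chi)|\Bigr)^{1-\sigma}\gg V_\sigma(X).
\end{equation}
The product of the known bounds for the two factors is smaller by $(\ln\ln X)^{(1-\sigma)^2}$. The general result is Theorem 1. It covers Euler products of any degree, small values and the argument, and on RH all segments with $H\ge\ln\ln\ln T$. In particular, \emph{if the upper bound \eqref{conj} holds for one value of $\sigma$, then the lower bound $V_\sigma(H)$ holds for all $\sigma$, for all these $L$-functions, and on all these segments}. Under the same hypotheses, $\ln|\zeta(0.5+it)|$ and $S(t)$ attain the size $\sqrt{\ln H/\ln\ln H}$, with either sign, in the mean over a unit interval inside every such segment (Theorem 2).

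In \S4 we prove a converse. On RH, the order $V_\sigma(H)$ cannot be increased, and its validity on every segment is equivalent to a statement about products of the first $n$ primes (Theorem 3). We prove a weaker form of that statement unconditionally (Theorem 4).

These results stop short of replacing \eqref{lev} by $V_\sigma(H)$ without assuming \eqref{conj}. They also do not improve the known pointwise bounds on the critical line.

The closest earlier result in form is the dichotomy of \cite{BDHHS}, which compares extreme values of $\zeta(s)$ and of Dirichlet $L$-functions on the critical line by a different method. The selection argument in Lemma 4 is adapted from G.~Pisier's work on Sidon sets \cite{Pi}. The use of a weight with positive Fourier transform follows \cite{Ai}, \cite{BS1}. Positive products of Riesz type in Kronecker's theorem go back to H.~Bohr and B.~Jessen \cite{BJ}. Our kernel is built from the one in \cite{Ko1}, and the moment bound in Theorem 4 is Linnik's device \cite{Li}.

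Throughout, $p$ and $q$ are primes, $p_1<p_2<\ldots$ is the sequence of all primes, $\Lambda_1(n)=\Lambda(n)/\ln n$, $x^{+}=\max(x,0)$, $S(t)=\pi^{-1}\Im\ln\zeta(0.5+it)$, and $\hat f(\xi)=\int_{-\infty}^{+\infty}f(u)e^{-i\xi u}du$. We write
\[
\ell=\ln H,\qquad \Omega_\sigma(H)=\max\bigl(1,\,M_\sigma(H)/V_\sigma(H)\bigr).
\]
Thus \eqref{conj} says that $\Omega_\sigma$ is bounded. Logarithms of $L$-functions are defined by continuation from the right along horizontal rays free of zeros. The parameters $T$ and $H$ are sufficiently large. Constants may depend on the $L$-function and on the fixed parameters $\sigma,\sigma',\sigma_0,\kappa,\delta$, but not on $T$, $H$, $t$, $y$ or the angle $\theta$.

\head{\S 1. Auxiliary assertions}

We call a function $L(s)$ \emph{admissible} if there are constants $d,\kappa>0$ with the following properties.
\begin{enumerate}
\item For $\Re s>1$ we have $L(s)=\exp\sum_{n\ge2}b(n)n^{-s}$, where $|b(n)|\le d\Lambda_1(n)$.
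\item $L(s)$ is meromorphic for $\Re s>0.5$, has no pole there except possibly $s=1$, and is $O(|\Im s|^{d})$ there for $|\Im s|\ge1$.
\item For all large $y$, at least $\kappa y/\ln y$ primes $p\in(y,2y]$ satisfy $|b(p)|\ge\kappa$.
\end{enumerate}
Examples are $\zeta(s)$, Dirichlet $L$-functions, Dedekind zeta-functions and the $L$-functions of holomorphic newforms.

\st{Lemma 1.} \emph{There is an even probability density $k(u)$, analytic for $|\Im u|\le3/4$, such that}
\[
k(u)\ll\exp\bigl(-0.03e^{2|\Re u|}\bigr)\quad(|\Im u|\le3/4),\qquad
0\le\hat k(\xi)\ll e^{-3|\xi|/4}\quad(\xi\in\mathbb R),
\]
\emph{and $\hat k(\xi)\ge0.5$ for $|\xi|\le1$.}

\st{Proof.} Let $k_1(u)$ be the probability density proportional to $\exp(-\cosh4u)$, and put
\[
k(u)=(k_1*k_1)(u)=\int_{-\infty}^{+\infty}k_1(u/2+x)\,k_1(u/2-x)\,dx.
\]
This integral is analytic for $|\Im u|<\pi/4$. If $|\Im u|\le3/4$ and $v=\Re u$, the integrand is
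\[
\ll\exp\bigl(-2\cos(3/2)\cosh2v\cosh4x\bigr)\le\exp\bigl(-0.07(\cosh2v+\cosh4x)\bigr).
\]
This gives the first bound. Moving the line of integration to $\Im u=\pm3/4$ gives the upper bound for $\hat k$. Since $\hat k_1$ is real, $\hat k=\hat k_1^{\,2}\ge0$. Finally, $k_1(u)e^{8u^2}$ decreases in $|u|$, so the variance of $k_1$ is at most $1/16$. Hence $\hat k_1(\xi)\ge1-\xi^2/32$. \done

\vspace{0.25cm}

For $0.5\le\sigma<1$ and $y\ge3$ put
\[
K_y(u)=k(u)\bigl(1+\cos(u\ln y)\bigr),\qquad w_p=p^{-\sigma}\,\hat k\bigl(\ln(p/y)\bigr).
\]
Then $0\le w_p\ll p^{-\sigma}\min(p/y,y/p)^{3/4}$. Summation over dyadic intervals and the last assertion of Lemma 1 give
\begin{equation}\label{w}
\sum_pw_p\ll\frac{y^{1-\sigma}}{\ln y},\qquad w_p\ge\frac{1}{4y^{\sigma}}\quad(y<p\le2y).
\end{equation}
We also have, for all real $t$,
\begin{equation}\label{red}
\sum_{n\ge2}\frac{b(n)}{n^{\sigma+it}}\,\widehat K_y(\ln n)=\frac12\sum_{p\le y^3}b(p)w_pp^{-it}+O(1).
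\end{equation}
Indeed, $\widehat K_y(\ln n)=\frac12\hat k(\ln(n/y))+O(n^{-3/4})$. The higher prime powers contribute $O(1)$, because $[N,2N]$ contains $O(\sqrt N)$ of them. The primes above $y^3$ contribute $\ll y^{3/4}\sum_{n>y^3}n^{-5/4}\ll1$.

Now fix $0.5<\sigma'<\sigma<1$. We call a large number $t$ \emph{regular} for $L$ if $L(s)\ne0$ in the region $\Re s>\sigma'$, $|\Im s-t|\le\ln t+2$. Put
\[
h=h(t)=0.5\ln\ln\ln t+2.
\]

\st{Lemma 2.} \emph{Let $L$ be admissible, let $t$ be regular, and let $3\le y\le t$, $\theta\in\mathbb R$. Suppose that the number}
\[
\Sigma=\Re\Bigl(e^{-i\theta}\sum_{p\le y^3}b(p)w_pp^{-it}\Bigr)
\]
\emph{is at least $-1$. Then}
\[
\max_{|u|\le h}\Re\bigl(e^{-i\theta}\ln L(\sigma+i(t+u))\bigr)\ge\tfrac14\Sigma-O(1).
\]

\st{Proof.} Apply the Borel--Carath\'eodory theorem to the discs with centres $2+i\tau$, $|\tau-t|\le\ln t$, and radius $2-\sigma'$. It gives $\ln L(s)\ll\ln t$ for $\Re s\ge\sigma$, $|\Im s-t|\le\ln t$.

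Integrate $K_y(u)\ln L(\sigma+i(t+u))$ around the rectangle $|\Re u|\le\ln t$, $-3/4\le\Im u\le0$. On the vertical sides $K_y(u)\ll y\exp(-0.03t^2)$, so they contribute $O(1)$. The lower side may be extended to a whole line with the same error. There the Dirichlet series converges absolutely, and termwise integration gives the left-hand side of \eqref{red}. On the upper side, the part $|u|>h$ contributes $\ll(\ln t)\exp(-0.03e^{2h})\ll1$. Therefore
\[
\int_{-h}^{h}K_y(u)\,\Re\bigl(e^{-i\theta}\ln L(\sigma+i(t+u))\bigr)\,du=\tfrac12\Sigma+O(1).
\]
Here $K_y\ge0$, and $\int_{-\infty}^{+\infty}K_y=1+\hat k(\ln y)$. So $0.5\le\int_{-h}^hK_y\le2$, and the assertion follows. \done

\head{\S 2. Basic lemma}

Let $\cS$ be a finite set of primes. For $\eps\in\{0,\pm1\}^{\cS}$, let $|\eps|$ be the number of nonzero coordinates, and put
\[
\lambda(\eps)=\sum_{p\in\cS}\eps_p\ln p.
\]
We call $\cS$ \emph{$\eta$-dissociated} if $|\lambda(\eps)|>\eta$ for every $\eps\ne0$. This property passes to subsets and to smaller values of $\eta$.

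We first show that the primes of a dissociated set can be given a prescribed bias on any segment, while the remaining primes acquire almost none. The second point matters because we know nothing about the independence of the remaining primes.

\st{Lemma 3.} \emph{Let $0<\delta\le1$ and $Y\ge2$. Let $\cS$ be an $H^{-1/2}$-dissociated set of at most $\delta\ell/2$ primes, all at most $Y$. Let $\cX\subset\mathbb R$ have measure at most $H^{1-\delta}$. Then, for any real $T$ and any complex numbers $c_p$,}
\[
\sup_{\substack{|t-T|\le H/3\\ t\notin\cX}}\Re\sum_{p\le Y}c_pp^{-it}\ge\frac14\sum_{p\in\cS}|c_p|-O\Bigl(H^{-\delta/4}+2^{-\ell/(2\ln Y)}\Bigr)\sum_{p\le Y}|c_p|.
\]

\st{Proof.} Put $\eta=H^{\delta/2-1}\le H^{-1/2}$. Let $\Psi(x)=2\sin^2(x/2)/(\pi x^2)$ be Fej\'er's kernel, so that $\widehat\Psi(\xi)=(1-|\xi|)^{+}$. Choose $z_p$ with $|z_p|=1$ and $c_pz_p=|c_p|$. Consider the positive measures
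\begin{align*}
d\mu&=\prod_{p\in\cS}\Bigl(1+\tfrac12\Re(z_pp^{it})\Bigr)\,\eta\Psi(\eta(t-T))\,dt,\\
d\mu_0&=\prod_{p\in\cS}\bigl(1+\cos(t\ln p)\bigr)\,\eta\Psi(\eta t)\,dt.
\end{align*}
With $z^\eps=\prod z_p^{\eps_p}$, the two products equal
\[
\sum_\eps4^{-|\eps|}z^{\eps}e^{it\lambda(\eps)}\quad\text{and}\quad\sum_\eps2^{-|\eps|}e^{it\lambda(\eps)}.
\]
Since $\cS$ is $\eta$-dissociated, only $\eps=0$ contributes to the total masses. So $\mu$ and $\mu_0$ are probability measures. For a prime $q\le Y$,
\[
\int q^{-it}\,d\mu=\sum_\eps4^{-|\eps|}z^\eps e^{iT(\lambda(\eps)-\ln q)}\,\widehat\Psi\Bigl(\frac{\lambda(\eps)-\ln q}{\eta}\Bigr).
\]
A term with $\lambda(\eps)=\ln q$ occurs exactly when $q\in\cS$, and it equals $z_q/4$. In every other nonzero term, \eqref{liou} gives $Y^{-|\eps|-1}\le|\lambda(\eps)-\ln q|<\eta$. Hence $|\eps|\ge j_0$, where $j_0=\ell/(2\ln Y)-1$. Since $\widehat\Psi\ge0$, the sum of the moduli of these terms is at most
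\[
2^{-j_0}\sum_\eps2^{-|\eps|}\,\widehat\Psi\Bigl(\frac{\lambda(\eps)-\ln q}{\eta}\Bigr)=2^{-j_0}\int q^{-it}\,d\mu_0\le2^{-j_0}.
\]
Consequently
\begin{equation}\label{mean}
\int\Re\sum_{p\le Y}c_pp^{-it}\,d\mu\ge\frac14\sum_{p\in\cS}|c_p|-2^{-j_0}\sum_{p\le Y}|c_p|.
\end{equation}
The product in the definition of $\mu$ is at most $1.5^{\delta\ell/2}\le H^{\delta/4}$. So the union of $\cX$ and the set $|t-T|>H/3$ has $\mu$-measure
\[
\ll H^{\delta/4}\bigl(\eta H^{1-\delta}+(\eta H)^{-1}\bigr)\ll H^{-\delta/4}.
\]
Bounding the integrand in \eqref{mean} trivially on this union, we obtain the lemma. \done

\vspace{0.25cm}

The next lemma says that if there is no large dissociated set, then the phases $p^{it}$ return towards $1$ much more often than Dirichlet's theorem predicts. Put
\[
P(t)=\sum_{p\le y^3}w_p\cos(t\ln p),\qquad U=H^{1/4},
\]
and let $\gamma$ be the Gaussian probability measure on $\mathbb R$ with mean $0$ and variance $U^2$.

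\st{Lemma 4.} \emph{Let $\cQ$ be a set of $N\ge\kappa y/\ln y$ primes in $(y,2y]$, and let $r$ be an integer with $3\le r\le\min(N/2,\ell)$. Suppose that $\cQ$ has no $H^{-1/2}$-dissociated subset with $r$ elements. Then}
\[
\gamma\Bigl\{t:\ P(t)>\frac{N}{64y^{\sigma}}\Bigr\}\ge e^{-C_1r},\qquad C_1=C_1(\sigma,\kappa).
\]

\st{Proof.} Take any subset of $\cQ$ with $2r$ elements. It supports a vector $\eps'\ne0$ with $|\lambda(\eps')|\le H^{-1/2}$. Delete the support of $\eps'$, and repeat this as long as at least $r$ primes remain. The vectors so obtained have disjoint supports, so their sum belongs to the set
\[
\mathcal E=\bigl\{\eps\in\{0,\pm1\}^{\cQ}:\ r<|\eps|\le2r,\ \ |\lambda(\eps)|\le2rH^{-1/2}\bigr\}.
\]
Thus every subset with $2r$ elements contains the support of a member of $\mathcal E$. A random such subset contains a given set of $j$ primes with probability at most $(2r/N)^j$. Hence $\sum_{\eps\in\mathcal E}(2r/N)^{|\eps|}\ge1$, and so
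\begin{equation}\label{many}
\sum_{\eps\in\mathcal E}(8r/N)^{|\eps|}\ge4^r.
\end{equation}

Put $x=64ry^\sigma/N$. Expand each factor of
\[
e^{xP(t)}=\prod_{p\le y^3}\exp\bigl(xw_p\cos(t\ln p)\bigr)
\]
in integer powers of $p^{it}$. All coefficients are nonnegative, and the constant term is at least $1$. For $p\in\cQ$, the coefficients of $p^{\pm it}$ are at least $xw_p/2\ge8r/N$, by \eqref{w}. Further, $\int e^{it\nu}d\gamma=e^{-U^2\nu^2/2}$ is always positive, and it exceeds $0.5$ for $|\nu|\le2rH^{-1/2}$. So \eqref{many} gives
\[
\int e^{xP(t)}\,d\gamma\ge0.5\cdot4^r\ge e^r+1.
\]
The set where $xP(t)\le r$ contributes at most $e^r$ to this integral. By \eqref{w}, $xP(t)\le xP(0)\le C_1r$ for all $t$. Hence the set where $xP(t)>r$ has measure at least $e^{-C_1r}$. \done

\st{Corollary.} \emph{Fix $0.5<\sigma_0<1$ and $\kappa>0$. There are constants $A\ge1$ and $0<c\le0.5$ with the following property. If}
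\begin{equation}\label{y}
y=A\,\Omega_{\sigma_0}(H)^{1/(1-\sigma_0)}\,\ell\ln\ell,
\end{equation}
\emph{then every set of at least $\kappa y/\ln y$ primes in $(y,2y]$ has an $H^{-1/2}$-dissociated subset with $\lfloor c\ell\rfloor$ elements.}

\st{Proof.} Write $\Omega=\Omega_{\sigma_0}(H)$ and $V=V_{\sigma_0}(H)$. Take $\sigma=\sigma_0$, and fix $\sigma'\in(0.5,\sigma_0)$. The trivial bound $M_{\sigma_0}(H)\ll\ell$ shows that, for $H\ge H_0(A)$,
\begin{equation}\label{ly}
\ln y\le C_2\ln\ell,\qquad C_2=2+1/(1-\sigma_0).
\end{equation}
By Carlson's density theorem \cite[Th.~9.17]{Ti}, $\zeta(s)$ has $O(X^{1-2\delta})$ zeros with $\Re s>\sigma'$, $0<\Im s\le X$, for some $\delta\in(0,0.5)$. Let $\cX$ be the set of $t$ such that $|t|\le\sqrt U$, or $|t|>U\ell$, or $|t|$ is not regular for $\zeta$. Then
\[
\gamma(\cX)\ll U^{-1/2}+e^{-\ell^2/2}+U^{-1}(U\ell)^{1-2\delta}\ell\ll H^{-\delta/4}.
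\]
For $t\notin\cX$ we have $y\le|t|$, and the $h$-neighbourhood of $|t|$ lies in $[1,H]$. As $P$ is even, Lemma 2 gives
\[
P(t)\le4M_{\sigma_0}(H)^{+}+O(1)\le5\Omega V\qquad(t\notin\cX).
\]

Take $c=\min(0.5,\delta/(5C_1))$ and $r=\lfloor c\ell\rfloor$, so that $e^{-C_1r}>\gamma(\cX)$. Let $\cQ$ be the given set and $N$ its size. By \eqref{y} and \eqref{ly},
\[
N\ge\frac{\kappa A\ell}{C_2},\qquad\frac{N}{64y^{\sigma_0}}\ge\frac{\kappa A^{1-\sigma_0}}{64C_2}\,\Omega V.
\]
For large $A$ these quantities exceed $2r$ and $5\Omega V$, respectively. The set in Lemma 4 is then contained in $\cX$, so the conclusion of that lemma fails. Hence the required subset exists. \done

\head{\S 3. Large values of $L$-functions on arbitrary segments}

Let $L$ be admissible, and let $0.5<\sigma<1$ and $\theta\in\mathbb R$. Put
\[
m(T;H)=\sup_{|t-T|\le H}\Re\bigl(e^{-i\theta}\ln L(\sigma+it)\bigr).
\]
The angles $\theta=0$, $\theta=\pi$ and $\theta=\pm\pi/2$ correspond to large values, small values and the argument of $L$. We work under either of two conditions.
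\begin{enumerate}
\item[(a)] $L(s)\ne0$ for $\Re s>0.5$, and $\ln\ln\ln T\le H\le T/3$.
\item[(b)] For some $\sigma'\in(0.5,\sigma)$ and $\delta\in(0,0.5)$, the function $L$ has $O(X^{1-2\delta})$ zeros with $\Re s>\sigma'$, $0<\Im s\le X$; and $H=T/3$.
\end{enumerate}
In case (b) the segment is $[2H,4H]$. The density estimate in (b) is known for $\zeta(s)$ and for every Dirichlet $L$-function, with any $\sigma'>0.5$ (see \cite[Th.~12.1]{Mo2}).

\st{Lemma 5.} \emph{Assume} (a) \emph{or} (b)\emph{, and let $3\le y\le\ell^{\,C}$ with $C$ fixed. Suppose that $(y,2y]$ contains an $H^{-1/2}$-dissociated set of $r\le\ell$ primes with $|b(p)|\ge\kappa$. Then, with a constant $c_1>0$,}
\[
m(T;H)\ge c_1ry^{-\sigma}-O(1).
\]

\st{Proof.} Let $\cX$ be the set of points with $|t-T|\le H/3$ that are not regular for $L$. In case (a) it is empty for any choice of $\sigma'$, and we put $\delta=0.5$. In case (b) its measure is $O(T^{1-2\delta}\ln T)$, which is at most $H^{1-\delta}$.

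Let $\cS$ consist of $\lfloor\delta r/2\rfloor$ of the given primes. Apply Lemma 3 with $Y=y^3$ and $c_p=e^{-i\theta}b(p)w_p$. Its error term is $o(1)$, since $Y\le\ell^{\,3C}$. By \eqref{w}, we obtain a regular point $t$ with $|t-T|\le H/3$ and
\[
\Sigma\ge\frac{\kappa\lfloor\delta r/2\rfloor}{16y^\sigma}-1.
\]
Since $y\le t$ and $h(t)\le2H/3$, Lemma 2 completes the proof. \done

\st{Theorem 1.} \emph{Let $L$ be admissible, fix $\sigma,\sigma_0\in(0.5,1)$, and assume} (a) \emph{or} (b)\emph{. Then, uniformly in $\theta$,}
\[
m(T;H)\gg V_\sigma(H)\,\Omega_{\sigma_0}(H)^{-\sigma/(1-\sigma_0)}.
\]

\st{Proof.} Put $W=\Omega_{\sigma_0}(H)^{\sigma/(1-\sigma_0)}$. For a given $y$, let $\cQ$ be the set of primes in $(y,2y]$ with $|b(p)|\ge\kappa$.

Suppose first that $W\le\ln\ell$. Define $y$ by \eqref{y}, and apply the Corollary of Lemma 4 to $\cQ$. It gives a dissociated set with $r\gg\ell$ elements, and
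\[
ry^{-\sigma}\gg\ell(\ell\ln\ell)^{-\sigma}W^{-1}=V_\sigma(H)/W.
\]
This tends to infinity with $H$, so Lemma 5 gives the assertion.

If $W>\ln\ell$, take $y=\ell/10$. The product of all primes up to $2y$ is at most $4^{2y}<H^{1/2}$. By \eqref{liou}, the set $\cQ$ itself is $H^{-1/2}$-dissociated. Lemma 5 now gives $m(T;H)\gg\ell^{1-\sigma}/\ln\ell\ge V_\sigma(H)/W$. \done

\st{Corollary 1.} \emph{Fix $\sigma\in(0.5,1)$ and a Dirichlet character $\chi$, which may be the trivial one. Then \eqref{main} holds for all large $X$. In particular, for every large $X$, at least one of the following inequalities is true:}
\begin{align*}
\max_{1\le t\le X}\ln|\zeta(\sigma+it)|&\ge V_\sigma(X)\,(\ln\ln X)^{(1-\sigma)^2},\\
\max_{X\le t\le2X}\ln|L(\sigma+it,\chi)|&\gg\frac{(\ln X)^{1-\sigma}}{\ln\ln X}\,(\ln\ln X)^{(1-\sigma)^2}.
\end{align*}

\st{Proof.} Use case (b) with $T=3X/2$, $H=X/2$, $\sigma_0=\sigma$ and $\theta=0$. Montgomery's theorem $M_\sigma\gg V_\sigma$ gives $\Omega_\sigma(H)\ll M_\sigma(X)/V_\sigma(X)$, and \eqref{main} follows. If the first inequality fails, \eqref{main} gives the second. \done

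\st{Corollary 2.} \emph{Suppose that \eqref{conj} holds for one value $\sigma_0\in(0.5,1)$. Then for every admissible $L$, every $\sigma\in(0.5,1)$ and every $\theta$, under} (a) \emph{or} (b)\emph{,}
\begin{equation}\label{every}
m(T;H)\gg\frac{(\ln H)^{1-\sigma}}{(\ln\ln H)^{\sigma}}.
\end{equation}

This is Theorem 1 with $\Omega_{\sigma_0}$ bounded.

\vspace{0.25cm}

We turn to the critical line. Individual values of $\ln|\zeta(0.5+it)|$ of size $\sqrt{\ln H/\ln\ln H}$ on short segments go back to \cite{BR}. Our method uses only one dyadic block of primes, and for this reason it gives the same size in the mean over an interval of fixed length.

\st{Theorem 2.} \emph{Assume RH, and suppose that \eqref{conj} holds for one value $\sigma_0\in(0.5,1)$. Let $\ln\ln\ln T\le H\le T/3$, and let $f(t)$ be any of the four functions $\pm\ln|\zeta(0.5+it)|$, $\pm\pi S(t)$. Then $[T-H,T+H]$ contains an interval $I$ of length $1$ such that}
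\[
\int_If(t)^{+}\,dt\gg\sqrt{\frac{\ln H}{\ln\ln H}}.
\]

\st{Proof.} Write $f(t)=\Re(e^{-i\theta}\ln\zeta(0.5+it))$. The Corollary of Lemma 4 gives $y\asymp\ell\ln\ell$ and an $H^{-1/2}$-dissociated set of $\lfloor c\ell\rfloor$ primes in $(y,2y]$. Apply Lemma 3 with $\delta=1$, $\cX=\varnothing$, $Y=y^3$ and $c_p=e^{-i\theta}w_p$, where now $\sigma=0.5$. We find $t$ with $|t-T|\le H/3$ and
\[
\Re\sum_{p\le y^3}c_pp^{-it}\gg\ell y^{-1/2}\gg\sqrt{\ell/\ln\ell}.
\]

We use Selberg's convolution formula in the form of \cite[Lemma 4]{Ko1}. If $g(u)$ is analytic and $O((1+|u|)^{-2})$ for $|\Im u|\le3/4$, then on RH
\[
\int_{-\infty}^{+\infty}g(u)\ln\zeta(0.5+i(t+u))\,du=\sum_{n\ge2}\frac{\Lambda_1(n)}{n^{0.5+it}}\,\hat g(\ln n)-2\pi\int_0^{0.5}g(-t-iv)\,dv.
\]
For $g=K_y$ the last integral is $O(1)$. Since $0\le K_y\le2k$ on the real line, \eqref{red} gives
\[
\int_{-\infty}^{+\infty}k(u)f(t+u)^{+}\,du\gg\sqrt{\ell/\ln\ell}.
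\]
The classical bound $\int_\tau^{\tau+1}|f|\ll\ln(|\tau|+2)$, which follows from \cite[Th.~9.6(B)]{Ti}, shows that the range $|u|>h(t)$ contributes $O(1)$. Cover $[-h,h]$ by intervals $[j,j+1]$ with $j\in\mathbb Z$. The maxima of $k$ on these intervals have a bounded sum, so one of the intervals $I=[t+j,t+j+1]$ has the required property. It lies in $[T-H,T+H]$, because $H/3+h+1\le H$. \done

\head{\S 4. The distribution of products of small primes}

We now show that dissociated sets are necessary for \eqref{every} as well as sufficient. Consider the following statement.

\vspace{0.25cm}

(D) \emph{There are constants $c,C>0$ such that, for every large $n$, the set $\{p_1,\ldots,p_n\}$ has an $e^{-Cn}$-dissociated subset with at least $cn$ elements.}

\st{Lemma 6.} \emph{Let $0<\beta<0.5$. Suppose that every $\eta$-dissociated subset of $\{p_1,\ldots,p_n\}$ has at most $\beta n$ elements. Then there is a set $\mathcal N$ of at most $(e/\beta)^{2\beta n}$ real numbers such that the logarithm of each divisor of $p_1\cdots p_n$ is within $4^n\eta$ of a point of $\mathcal N$.}

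\st{Proof.} Order $\mathbb Z^n$ first by the sum of the coordinates and then lexicographically. This order is invariant under translation. Let $\mathcal M$ be the set of nonnegative vectors with sum at most $n$. It has $\binom{2n}{n}\le4^n$ elements.

Suppose that $a\in\mathcal M$ has more than $\beta n$ nonzero coordinates. Then its support carries a vector $\eps\ne0$ with $|\lambda(\eps)|\le\eta$. Both vectors $a\pm\eps$ are nonnegative. One of them precedes $a$, and therefore belongs to $\mathcal M$. Passing to it changes $\sum a_j\ln p_j$ by at most $\eta$. After fewer than $4^n$ such steps we reach a vector with at most $\beta n$ nonzero coordinates. The number of these vectors in $\mathcal M$ is
\[
\sum_{j\le\beta n}\binom nj^2\le\Bigl(\sum_{j\le\beta n}\binom nj\Bigr)^2\le(e/\beta)^{2\beta n}.
\]
We take for $\mathcal N$ the corresponding values of $\sum a_j\ln p_j$. \done

\st{Theorem 3.} \emph{Fix $\sigma\in(0.5,1)$.}

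(i) \emph{If} (D) \emph{holds, then \eqref{every} holds under} (a) \emph{or} (b) \emph{for $\zeta(s)$ and all Dirichlet $L$-functions, and for all $\theta$.}

(ii) \emph{Assume RH. If \eqref{every} holds for $L=\zeta$ and $\theta=0$ throughout the range} (a)\emph{, then} (D) \emph{holds.}

(iii) \emph{Assume RH. For every large $H$ there is a $T$ in the range} (a) \emph{such that $|\ln\zeta(\sigma+it)|\ll V_\sigma(H)$ for all $|t-T|\le H$.}

\st{Proof.} (i) We may suppose that $C\ge1$ in (D). Take $n=\lfloor\ell/(2C)\rfloor$. The set given by (D) is $H^{-1/2}$-dissociated, and at least half of its elements lie between $p_{\lfloor cn/2\rfloor}$ and $p_n$. Hence some interval $(y,2y]$ with $y\asymp\ell\ln\ell$ contains $\gg\ell$ of them. Since $|b(p)|=1$ for large $p$, Lemma 5 applies.

(ii) Suppose that (D) is false. Fix a large $B$, put $\rho=B^{-3}$, and choose $\beta>0$ so small that $2\beta\ln(e/\beta)\le\rho^2$. There are arbitrarily large $n$ for which the hypothesis of Lemma 6 holds with $\eta=e^{-4n}$. For such $n$ put
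\[
H=e^{n/B},\quad X=e^{n^2},\quad y=p_n\sim B\ell\ln\ell,\quad y_0=y/B^2,\quad Y=n^{3/(\sigma-0.5)},
\]
and write $V=V_\sigma(H)$. For $n\ge n_0(B)$, the implied constants below do not depend on $B$.

Choose $T$ uniformly at random in $[X,2X]$. The pair $T,H$ lies in the range (a). We use two known facts. First, on RH, for $2\le Y\le t/2$ (see \cite[Lemma 1]{GS}),
\[
\ln\zeta(\sigma+it)=\sum_{2\le a\le Y}\frac{\Lambda_1(a)}{a^{\sigma+it}}+O\bigl(Y^{0.5-\sigma}(\ln Y)^2\ln t\bigr).
\]
For $|t-T|\le H$ this gives
\begin{equation}\label{short}
\ln\zeta(\sigma+it)=\sum_{p\le Y}p^{-\sigma-it}+O(1).
\end{equation}
Secondly, by the mean value theorem of \cite{MV},
\begin{equation}\label{mv}
\mathbb E\,\Bigl|\sum_{a\le\sqrt X}g_aa^{-iT}\Bigr|^2\le2\sum_a|g_a|^2.
\end{equation}
We split the sum in \eqref{short} into three ranges.

\emph{The primes $p\le y_0$} contribute $\ll y_0^{1-\sigma}/\ln y_0\ll B^{\sigma-1}V$.

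\emph{The primes $y<p\le Y$.} Let $D(t)$ be their sum. Put $s_0^2=\sum_{p>y}p^{-2\sigma}$ and $j=\lceil\ell\rceil$. Since $Y^j\le\sqrt X$, \eqref{mv} gives $\mathbb E|D(T+u)|^{2j}\le2\,j!\,s_0^{2j}$ for each $u$. So $|D(T+u)|>e^2s_0\sqrt j$ with probability at most $2H^{-4}$. Apply this at the $O(H^2)$ points $u\in H^{-1}\mathbb Z$ with $|u|\le H$, and note that $|D'|\le Y\ln Y\le H$. With probability $1-o(1)$ we obtain
\begin{equation}\label{tail}
\max_{|t-T|\le H}|D(t)|\ll s_0\sqrt\ell+1\ll B^{0.5-\sigma}V.
\end{equation}

\emph{The primes $y_0<p\le y$.} Put $v_p=(y_0/p)^\sigma\le1$ and
\[
G(t)=\prod_{y_0<p\le y}\bigl(1+\rho v_pp^{-it}\bigr)=\sum_ag_aa^{-it}.
\]
By Lemma 6, we can assign to each $a$ in this sum a point $\nu\in\mathcal N$ with $|\ln a-\nu|\le4^ne^{-4n}$. Let $G_\nu(t)$ be the part of the sum assigned to $\nu$. Since $H\le e^n$, we have for $|u|\le H$
\[
\Bigl|G(T+u)-\sum_{\nu\in\mathcal N}G_\nu(T)e^{-iu\nu}\Bigr|\le2^n\cdot e^n\cdot4^ne^{-4n}<1.
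\]
By \eqref{mv}, $\mathbb E\sum_\nu|G_\nu(T)|^2\le2(1+\rho^2)^n$. So with probability at least $0.5$ this sum is at most $4e^{\rho^2n}$. As $|\mathcal N|\le e^{\rho^2n}$, Cauchy's inequality then gives $|G(t)|\le3e^{\rho^2n}$ for all $|t-T|\le H$. Now $\ln|1+z|\ge\Re z-|z|^2$ for $|z|\le0.5$. Therefore $\rho\,\Re\sum v_pp^{-it}\le2\rho^2n+\ln3\le3\rho^2n$, that is,
\[
\Re\sum_{y_0<p\le y}p^{-\sigma-it}\le3\rho ny_0^{-\sigma}\ll\rho B^{1+\sigma}V\le V/B.
\]

Adding the three estimates, we find a $T\in[X,2X]$ with
\[
\max_{|t-T|\le H}\ln|\zeta(\sigma+it)|\ll\bigl(B^{\sigma-1}+B^{0.5-\sigma}\bigr)V_\sigma(H).
\]
Since $B$ is arbitrary, \eqref{every} fails.

(iii) Given $H$, put $n=\lceil\ell\rceil$ and $B=n/\ell$, and define $X,y,Y$ as above. The relations \eqref{short} and \eqref{tail} did not use Lemma 6, so they remain valid. The primes $p\le y$ contribute $O(V_\sigma(H))$ trivially. \done

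\vspace{0.25cm}

Thus, on RH, the bound \eqref{every} for $\ln|\zeta(\sigma+it)|$ holds either for all $\sigma\in(0.5,1)$ or for none. By Corollary 2, statement (D) follows from RH and \eqref{conj}. We cannot prove (D) unconditionally. At precision $e^{-n}$, the inequality \eqref{liou} applied directly gives a dissociated set of only about $n/\ln n$ primes. Lemma 4 gives the full number $cn$, at the price of slightly larger primes.

\st{Theorem 4.} \emph{For every $\alpha>0$ there is a $c>0$ such that, for all large $n$, the primes up to $n^{1+\alpha}$ contain an $e^{-n}$-dissociated set with at least $cn$ elements.}

\st{Proof.} Take $H=e^{2n}$, $y=0.5n^{1+\alpha}$, $\sigma=3/4$ and $\kappa=0.5$. Let $\cQ$ be the set of all $N$ primes in $(y,2y]$. Put $j=\lfloor\ell/(24\ln y)\rfloor$, so that $y^{3j}\le\sqrt U$. By \eqref{liou}, the nonzero frequencies of $|\sum_{p\le y^3}w_pp^{it}|^{2j}$ are at least $U^{-1/2}$ in modulus. Hence
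\[
\int P(t)^{2j}\,d\gamma\le j!\Bigl(\sum_pw_p^2\Bigr)^j+P(0)^{2j}e^{-U/2}.
\]
Here $w_p\ll y^{-3/4}$, so \eqref{w} gives $\sum w_p^2\ll y^{-1/2}/\ln y$. By Chebyshev's inequality, with an absolute constant $C_3$,
\[
\gamma\Bigl\{t:\ P(t)>\frac{N}{64y^{3/4}}\Bigr\}\le\Bigl(\frac{C_3\,j\ln y}{y}\Bigr)^j+C_3^{\,j}e^{-U/2}.
\]
We have $j(\ln y)/y\ll n^{-\alpha}$ and $j\asymp_\alpha n/\ln n$. So the right-hand side is at most $e^{-c_2n}$ for some $c_2=c_2(\alpha)>0$. Take $c=\min(1,c_2/(2C_1))$ and $r=\lceil cn\rceil$. Then $3\le r\le\min(N/2,\ell)$ and $e^{-c_2n}<e^{-C_1r}$. By Lemma 4, the set $\cQ$ has an $e^{-n}$-dissociated subset with $r$ elements. \done

\renewcommand{\refname}{\normalsize{Bibliography}}

\end{document}
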